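# Efficient estimation of genewise variance in the two-way nonparametric model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Feng and Niu (2010) established asymptotic normality for local linear estimators of the genewise variance function in a two-way nonparametric extension of the Neyman–Scott model. We determine the smallest possible asymptotic variance in this model and construct an estimator that attains it. The optimal variance depends on the limiting distribution of the gene effects, which the estimator need not know. For every sequence of effects, the new variance is strictly smaller than the earlier one. For sparse effects, it is the same as if all effects were known. The results allow two replications, dependent intensities and an unknown correlation. A single array suffices exactly when the replicates of a gene do not almost surely share the same variance. We also obtain the exact asymptotic length of the shortest honest equal-tailed confidence interval.

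## 1. Introduction

A microarray experiment measures many genes a few times each, so a useful variance estimate must pool information across genes. Fan, Feng and Niu (2010), hereafter FFN, proposed to do this through the model
$$
Y_{gi}=\alpha_g+\sigma(X_{gi})\epsilon_{gi},\qquad g=1,\dots,N,\quad i=1,\dots,I. \tag{1}
$$
Here $Y_{gi}$ is a log-ratio and $X_{gi}$ is a log-intensity. The errors are jointly normal with unit variances and correlation $\rho$ within a gene. As in Neyman and Scott (1948), every gene brings its own nuisance parameter $\alpha_g$.

FFN smooth a quadratic contrast of the replicates with a kernel $K$ and bandwidth $h$. Let $c_K=\int t^2K$, $d_K=\int K^2$, $\sigma_1=E\sigma(X)$ and $\sigma_2=E\sigma^2(X)$. Suppose that $\rho=0$, $I\ge3$ and the intensities are i.i.d. with density $f$. By their Theorem 1, the estimator averaged over replications is asymptotically normal, with bias $b(x)=h^2c_K(\sigma^2)''(x)/2$ and leading variance
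$$
\frac{d_K}{NIhf(x)}\left\{2\sigma^4(x)+\frac{4\sigma_2\sigma^2(x)}{I-1}+\frac{2\sigma_2^2}{(I-1)(I-2)}\right\}. \tag{2}
$$
Their Theorem 3 treats $\rho\ne0$, and they estimate $\rho$ from two or more arrays.

Related work concerns different models. Carroll and Wang (2008), Wang, Ma and Carroll (2009) and Mandel et al. (2013) let the variance depend on the unobserved mean. Wang et al. (2008) and Shen et al. (2020) obtain minimax rates when the mean is a smooth function of the covariate. For model (1), we know of no later improvement of the FFN theorems and of no efficiency bound.

We identify the optimal constant and attain it in two senses. Our first estimator uses only contrasts, and is optimal in the worst case over the gene effects. The second has the same worst-case guarantee, and is also optimal for every limiting distribution of the effects. If only $o(N)$ effects are nonzero, whatever their sizes, it replaces the expression in braces in (2) by $2\sigma^4(x)$.

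Several ingredients are borrowed:

- Restricted maximum likelihood (REML) is due to Patterson and Thompson (1971).
- Treating incidental parameters through their distribution goes back to Robbins (1951) and Kiefer and Wolfowitz (1956); see also Bickel and Klaassen (1986).
- A local update from a pilot fit is used by Linton (1997) and Wang (2003).
- Efficient estimation from trigonometric moments is due to Feuerverger and McDunnough (1981), and its ridge regularization to Carrasco and Florens (2000).
- Our confidence interval argument follows Donoho (1994) and Armstrong and Kolesár (2018). It uses the least favorable parabola of Sacks and Ylvisaker (1978) and Fan (1993).

Section 2 constructs the estimators and states their properties. Section 3 compares them with the FFN estimator, and Section 4 is a summary. The regularity conditions and all proofs are in the Appendix.

## 2. Efficient estimators of genewise variance

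### 2.1. Information at a point

We allow $J\ge1$ arrays with $I\ge2$ replications each, and list the $m=IJ$ measurements of a gene array by array. Write $v=\sigma^2$, applied coordinatewise to vectors. Given $X_g$,
$$
Y_g\sim N\{\alpha_g\mathbf 1,\Sigma(v(X_g))\},\qquad \Sigma(s)_{ij}=R_{ij}\sqrt{s_is_j}.
$$
The correlation $R_{ij}$ is $\rho\in(-1/(I-1),1)$ for distinct measurements on one array, and zero across arrays. Genes are independent. The vectors $X_g$ have a common joint density $q$ with marginals $f_i$. The effects are nonrandom and may change with $N$. Their empirical distribution is $G_N$.

For a probability distribution $G$, consider the law of $\alpha\mathbf 1+N(0,\Sigma(s))$ with $\alpha\sim G$. Let $S_{i,G}$ and $F_{i,G}(s)$ be the score and Fisher information for $s_i$ when everything else is known. We write $G=0$ for the point mass at zero. We write $G=\infty$ for the experiment in which only the contrasts $Y_i-Y_j$ are observed. With $\dot\Sigma_i=\partial\Sigma/\partial s_i$ and $P=\Sigma^{-1}-\Sigma^{-1}\mathbf 1\mathbf 1^T\Sigma^{-1}/(\mathbf 1^T\Sigma^{-1}\mathbf 1)$,
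$$
F_{i,0}(s)=\frac{1+(R^{-1})_{ii}}{4s_i^2},\qquad F_{i,\infty}(s)=\tfrac12\operatorname{tr}\{(P\dot\Sigma_i)^2\}.
$$
The information at the fixed point $x$ is
$$
\mathcal I_G=\sum_{i=1}^m f_i(x)\,E\{F_{i,G}(v(X_g))\mid X_{gi}=x\}.
$$
Lemma 1 shows that, for probability distributions $G$,
$$
0<\mathcal I_\infty<\mathcal I_G\le\mathcal I_0,\qquad \inf_G\mathcal I_G=\mathcal I_\infty. \tag{3}
$$

### 2.2. Pilot estimation of variance and correlation

Put $u=(1-\rho)v$, $\tau=\sqrt u$ and $\kappa=\rho/(1-\rho)$. Then
$$
D(y,z):=E\{(Y_{g1}-Y_{g2})^2\mid X_{g1}=y,X_{g2}=z\}=u(y)+u(z)+\kappa\{\tau(y)-\tau(z)\}^2 .
$$
Expanding the square shows that, for every probability measure $\pi$,
$$
\int D(y,z)\,d\pi(z)-\frac12\iint D\,d\pi\,d\pi=u(y)+\kappa\Big\{\tau(y)-\int\tau\,d\pi\Big\}^2. \tag{4}
$$
If $\pi$ is symmetric about $y$, the last term is of fourth order in the width of $\pi$. This localized form of the FFN moment equation lets us estimate $u$ linearly, without knowing $\rho$.

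Let $L=L_N$ be a power of two such that
$$
L\to\infty,\qquad L^4=o(\log\min\{Nh,1/h\}).
$$
Set $n=\lfloor N/L\rfloor$, $\delta=N^{-4/9}$ and $k=\lfloor N^{1/3}\rfloor$. The first $n$ genes form the pilot sample. From now on, **sums over $g$ run over $g>n$**.

Divide the line into cells $B_a=[a\delta,(a+1)\delta)$. Let $\bar D_{aa'}$ be the average of $(Y_{g1}-Y_{g2})^2$ over pilot genes with $(X_{g1},X_{g2})\in B_a\times B_{a'}$. Retain $B_a$ if:

- $B_a\subset[-L,L]$;
- each $\bar D_{a'a''}$ with $|a'-a|,|a''-a|\le k$ uses at least $n\delta^2/L$ genes;
- for each $j$, at most $Ln\delta$ of the pilot values $X_{gj}$ lie in $B_a$.

On a retained cell, define
$$
\tilde u(y)=\frac1{2k+1}\sum_{|a'-a|\le k}\bar D_{aa'}-\frac1{2(2k+1)^2}\sum_{|a'-a|,\,|a''-a|\le k}\bar D_{a'a''}.
$$
Elsewhere set $\tilde u=0$. Write $\tilde u_g=\tilde u(X_g)$, and give gene $g$ the weight
$$
\chi_g=\prod_{j=1}^m\min\{1,(L\tilde u_{gj}-1)_+\}.
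$$
Genes with $\chi_g=0$ are omitted.

The statistic $Q_g=\sum_{i<j}(Y_{gi}-Y_{gj})^2$ has conditional mean $H_0(u(X_g))+\kappa H_1(u(X_g))$, where
$$
H_0(\mathbf u)=(m-1)\sum_i u_i,\qquad H_1(\mathbf u)=\sum_{i<j}\big(u_i+u_j-2\sqrt{u_iu_j}\,1\{i,j\text{ on the same array}\}\big).
$$
We therefore take
$$
\hat\kappa=\frac{\sum_g\chi_g\{Q_g-H_0(\tilde u_g)\}}{\sum_g\chi_gH_1(\tilde u_g)},\qquad \hat\rho=\frac{\hat\kappa}{1+\hat\kappa},\qquad \tilde v=(1+\hat\kappa)\tilde u .
$$
If $\rho$ is known, set $\hat\kappa=\kappa$. Finally, estimate the characteristic function of the effects by
$$
\hat\phi(t)=\frac{\sum_g\chi_g\exp(\mathrm i tY_{g1})}{\sum_g\chi_g\exp\{-t^2\tilde v(X_{g1})/2\}}.
$$

### 2.3. Synthetic responses

We use one of two vectors of statistics $T(Y)$.

- **Version R.** $T$ lists the squared differences $(Y_i-Y_j)^2$, $i<j$.
- **Version E.** $T$ lists $\cos(\omega^TY)$ and $\sin(\omega^TY)$ for $\omega\in L^{-1}\mathbb Z^m\cap[-L,L]^m$.

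Let $\mu(s)$ and $\Gamma(s)$ be the mean and covariance matrix of $T$ under $\alpha\mathbf 1+N(0,\Sigma(s))$. In version R they do not involve $\alpha$. In version E they are determined by
$$
Ee^{\mathrm i\omega^TY}=\phi(\omega^T\mathbf 1)\exp\{-\omega^T\Sigma(s)\omega/2\},
$$
where $\phi$ is the characteristic function of $\alpha$. Only its values on $L^{-1}\mathbb Z\cap[-2mL,2mL]$ are needed. Put
$$
\dot\mu_i=\partial\mu/\partial s_i,\qquad c_i=(\Gamma+L^{-1}\mathrm{Id})^{-1}\dot\mu_i,\qquad w_i=c_i^T\dot\mu_i .
$$
Then $c_i^T(T-\mu)$ is a ridge projection of the score onto $T$.

Evaluate $w_i$ and $c_i^T\{T(Y_g)-\mu\}$ at $(\tilde v(X_g),\hat\rho,\hat\phi)$, and call the results $\hat w_{gi}$ and $\hat\psi_{gi}$. The synthetic responses and their weights are
$$
Z_{gi}=\tilde v(X_{gi})+\hat\psi_{gi}/\hat w_{gi},\qquad W_{gi}=\chi_g\hat w_{gi}.
$$
With $K_h=K(\cdot/h)/h$, our estimator is the intercept $a_0$ minimizing
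$$
\sum_{g,i}K_h(X_{gi}-x)W_{gi}\{Z_{gi}-a_0-a_1(X_{gi}-x)\}^2 .
$$
Denote the two versions by $\hat\sigma_R^2(x)$ and $\hat\sigma_E^2(x)$. Terms with $W_{gi}=0$ are omitted. If the construction is otherwise undefined, set the estimator to zero; this has probability tending to zero. For standard errors, use
$$
\hat V_N=\frac{N\sum_{g,i}K_h(X_{gi}-x)\chi_g^2\hat\psi_{gi}^2}{\{\sum_{g,i}K_h(X_{gi}-x)W_{gi}\}^2}.
$$

### 2.4. Asymptotic properties

An optimality claim requires control under moving parameters. Call $v_N$ a *local sequence* if each $v_N$ satisfies Condition 2 on the same interval as $v$, $\sup_N\|v_N''\|_\infty<\infty$, and $v_N\to v$ uniformly.

**Theorem 1.** *Under Conditions 1–4 of the Appendix, and for any sequence of gene effects, each of the two estimators satisfies*
$$
\hat\sigma^2(x)=\sigma^2(x)+b(x)+\Big(\frac{d_KV_N}{Nh}\Big)^{1/2}\Xi_N+o_P(h^2),\qquad \Xi_N\xrightarrow{D}N(0,1).
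$$
*The numbers $V_N$ are nonrandom and bounded away from zero, and $\hat V_N-V_N\to0$ in probability. Moreover:*

(i) *For $\hat\sigma_R^2$, $V_N\to1/\mathcal I_\infty$.*

(ii) *For $\hat\sigma_E^2$, $\limsup V_N\le1/\mathcal I_\infty$. If $G_N\to G$ weakly, then $V_N\to1/\mathcal I_G$.*

*The same holds along every local sequence, with $\sigma^2(x)+b(x)$ replaced by $\int K(t)v_N(x+ht)\,dt$.*

The bandwidth conditions are those of FFN: $h\to0$ and $Nh\to\infty$. Neither compact support of the intensities nor a moment condition on the effects is needed.

**Remark 1.** The estimator $\hat\sigma_R^2$ depends on the responses only through contrasts. Part (i) therefore remains true if the effects depend arbitrarily on the intensities. The further gain in part (ii) uses the fact that, with nonrandom effects, the law of $X_g$ does not depend on $\alpha_g$.

### 2.5. Optimality

A *$G$-sequence* is a local sequence $v_N$ together with effects satisfying $G_N\to G$ weakly. When $G=\infty$, the effects are unrestricted. The competing estimators below may use knowledge of $G$, $\rho$, $q$ and the limit $v$.

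Let $\mathcal T_M$ be the class of functions $\bar v$ satisfying
$$
|\bar v(y)-\bar v(x)-\bar v'(x)(y-x)|\le M(y-x)^2/2
$$
on the interval of Condition 2.

**Theorem 2.** *Assume Conditions 1–4, and let $G$ be a probability distribution or $\infty$.*

(i) *Let $h=h_0N^{-1/5}$ with $h_0>0$. Suppose an estimator $\check v$ satisfies*
$$
\sqrt{Nh}\Big\{\check v-\int K(t)v_N(x+ht)\,dt\Big\}\xrightarrow{D}N(0,d_KV)
$$
*along every $G$-sequence. Then $V\ge1/\mathcal I_G$.*

(ii) *Suppose $\|v''\|_\infty<M$. For $0<\gamma<1/2$, put*
$$
z=\Phi^{-1}(1-\gamma),\qquad h_*=\Big(\frac{15z^2}{4M^2N\mathcal I_G}\Big)^{1/5},\qquad r_N=\frac{Mh_*^2}2 .
$$
*Consider the requirement that, for both signs and along every $G$-sequence in $\mathcal T_M$,*
$$
\limsup_N P\{\pm(\check v-v_N(x))>c\,r_N\}\le\gamma. \tag{5}
$$
*No estimator satisfies (5) with $c<1$. With $K(t)=\frac34(1-t^2)_+$ and $h=h_*$, the estimator $\hat\sigma_E^2(x)$ satisfies it with $c=1$. So does $\hat\sigma_R^2(x)$ when $G=\infty$.*

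Part (ii) places no restriction on the form or bias of the competitor. It shows that $r_N$ is the exact asymptotic half-length of the shortest honest equal-tailed fixed-length interval. The bandwidth $h_*$ depends on $\mathcal I_G$; we do not study its data-driven choice.

The assumptions that replace independent intensities and multiple arrays cannot be omitted.

**Theorem 3.** *Suppose Conditions 1 and 2 hold but Condition 4 fails. Then there is another pair $(v^\dagger,\rho^\dagger)$ such that no estimator of the variance at $x$ is consistent under both pairs for all sequences of effects. The same is true for some design that satisfies all the conditions except positivity of $q$ on the diagonal.*

## 3. Comparisons

In this section the intensities are i.i.d. and $I\ge3$. The FFN response for the first replicate can be written as
$$
Z^F=\frac1{(I-1)(I-2)}\sum_{\substack{2\le j,l\le I\\ j\ne l}}(Y_1-Y_j)(Y_1-Y_l).
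$$
Suppose $\sigma(x)>\rho\sigma_1$. After averaging over replicates and arrays, the leading variance given by their Theorem 3 and delta method is $d_KV_F/(Nh)$, where
$$
V_F=\frac{E\{\operatorname{var}(Z^F\mid X)\mid X_1=x\}}{IJf(x)\{1-\rho\sigma_1/\sigma(x)\}^2}.
$$
For $\rho=0$ and $J=1$, this gives (2).

**Theorem 4.** *Under Conditions 1 and 2 in this setting, $1/\mathcal I_\infty<V_F$. The ratio $V_F\mathcal I_\infty$ can be arbitrarily large, already for $\rho=0$.*

**Remark 2.** The restriction $\sigma(x)>\rho\sigma_1$ concerns only the FFN estimator. Even with $\rho$ and $\sigma_1$ known, their choice of root converges to $\rho\sigma_1+|\sigma(x)-\rho\sigma_1|$. It is therefore inconsistent where $\sigma(x)<\rho\sigma_1$. Theorem 1 covers those points as well.

When $\rho=0$, the REML information simplifies to
$$
F_{i,\infty}(s)=\frac12\Big\{s_i+\Big(\sum_{j\ne i}s_j^{-1}\Big)^{-1}\Big\}^{-2}. \tag{6}
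$$
Thus one precise companion replicate limits the cost of eliminating $\alpha_g$, whereas (2) grows with the average variance $\sigma_2$. Table 1 shows the gains for constant variance. All estimators in the table have the same leading bias.

**Table 1.** Asymptotic variance in units of $\sigma^4d_K/\{NIhf(x)\}$, for constant $\sigma$, $J=1$ and known $\rho=0$.

| Estimator | $I=2$ | $I=3$ | $I=4$ | $I=5$ |
|---|---|---|---|---|
| FFN, Theorem 1 | not covered | 5.00 | 3.67 | 3.17 |
| $\hat\sigma_R^2$, any effects | 8.00 | 4.50 | 3.56 | 3.13 |
| $\hat\sigma_E^2$, $G=N(0,\sigma^2)$ | 4.50 | 3.56 | 3.13 | 2.88 |
| $\hat\sigma_E^2$, $o(N)$ nonzero effects | 2.00 | 2.00 | 2.00 | 2.00 |

## 4. Summary

The optimal asymptotic variance at $x$ is $d_K/(Nh\mathcal I_G)$. One estimator attains it for all $G$, with no first-order cost for estimating $G$, the correlation or the variance at other intensities. A local REML step attains the worst-case bound, but by (3) it is strictly improvable whenever the effects have a limiting distribution.

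The results are asymptotic and, like the FFN theorems, assume normal errors. The tuning constants were chosen for the proofs, and we make no claim about finite-sample performance.

## Appendix

We use the following regularity conditions.

1. There is an open set $\mathcal X\ni x$ such that $q$ vanishes outside $\mathcal X^m$, is continuous on $\mathcal X^m$, and satisfies $q(y,\dots,y)>0$ for $y\in\mathcal X$. The marginals $f_i$, obtained by integrating $q$, are continuous on $\mathcal X$. For some $A$, $P(|X_{gi}-x|\le t\mid X_{gj})\le At$ almost surely for all $t>0$ and $i\ne j$.
2. The function $v$ is positive on $\mathcal X$ and has a bounded continuous second derivative on an open interval containing $\mathcal X$.
3. The kernel is a bounded symmetric density supported in $[-1,1]$, $h\to0$ and $Nh\to\infty$.
4. Either $\rho$ is known, or $J\ge2$, or $P\{v(X_{g1})=\dots=v(X_{gm})\}<1$.

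For i.i.d. intensities, Condition 1 holds when $f$ is continuous and $f(x)>0$. It also holds for any nonsingular normal $X_g$. Positivity of $v$ is implicit in FFN, who specify the conditional correlation of the responses. Their Theorem 1 has $\rho$ known, and their estimator of $\rho$ uses $J\ge2$.

Constants $C$ may change from line to line. Write $U_N\prec a_N$ if $U_N=O_P(N^\varepsilon a_N)$ for every $\varepsilon>0$. For each fixed $C$, our choice of $L$ gives
$$
e^{CL^4}\prec1,\qquad L^Ch\to0,\qquad L^C/(Nh)\to0.
$$

Let $\nu_i$ be the measure with density $q$ on the slice $\{z:z_i=x\}$, so that $\mathcal I_G=\sum_i\int F_{i,G}(v(z))\,d\nu_i$. By Scheffé's lemma, the density on the slice $\{z_i=y\}$ converges in $L_1$ to that of $\nu_i$ as $y\to x$.

We also use the following consequence of Scheffé's lemma and truncation.

$(*)$ If densities $p_N\to p$ and functions $S_N\to S$ pointwise, and $\sup_N\int S_N^4p_N<\infty$, then $\int S_N^2p_N\to\int S^2p$.

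**Lemma 1.** *If $s_N\to s\in(0,\infty)^m$ and $G_N\to G$ weakly, then $F_{i,G_N}(s_N)\to F_{i,G}(s)$. Also, (3) holds.*

*Proof.* The score when $\alpha$ is observed is $\{\epsilon_i(R^{-1}\epsilon)_i-1\}/(2s_i)$. Its conditional expectation given $Y$ is $S_{i,G}$, and its conditional expectation given the contrasts is $S_{i,\infty}$. Hence $F_{i,\infty}\le F_{i,G}\le F_{i,0}$, and $ES_{i,G}^4\le C/s_i^4$. The mixture densities and their derivatives converge pointwise, so $(*)$ proves the first claim.

Take $s$ with equal coordinates. The variance of $Y_i-Y_j$ has a nonzero derivative in $s_i$, so $F_{i,\infty}(s)>0$. Since $\Sigma\mathbf 1$ is proportional to $\mathbf 1$, the mean $\bar Y$ is independent of the contrasts. If $F_{i,G}(s)=F_{i,\infty}(s)$, then $S_{i,G}=S_{i,\infty}$, and so $\partial Ee^{\mathrm it\bar Y}/\partial s_i=0$. This is false for small $t\ne0$, because $\partial(\mathbf 1^T\Sigma\mathbf 1)/\partial s_i=1+(I-1)\rho>0$. Continuity in $s$ and positivity of $q$ near $(x,\dots,x)$ give the strict inequalities in (3).

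Finally, $(\Sigma+B\mathbf 1\mathbf 1^T)^{-1}\to P$ as $B\to\infty$. Thus $F_{i,N(0,B)}\to F_{i,\infty}$, and dominated convergence gives $\mathcal I_{N(0,B)}\to\mathcal I_\infty$. ∎

In Lemmas 2 and 3 and the proof of Theorem 1, $v$ stands for the $N$th member of a local sequence, and all constants are uniform in $N$. Extend $v$ linearly beyond its interval. Then $u'$ is Lipschitz, and $|u|+|u'|\le CL^2$ on $[-2L,2L]$.

Let $\mathcal R$ be the union of the retained cells with $u(a\delta)\ge1/(2L)$. Put
$$
1_g=1\{X_g\in\mathcal R^m\},\quad e=\tilde u-u,\quad t_{gi}=(X_{gi}-x)/h,\quad \mathcal U=[1/(4L),CL^2]^m .
$$

**Lemma 2.**

(a) *We have $\sup_{\mathcal R}|e|\prec\delta^{1/2}$. With probability tending to one, $\chi_g=0$ whenever $1_g=0$, and both $u(X_g)$ and $\tilde u_g$ lie in $\mathcal U$ whenever $1_g=1$.*

(b) *For each compact $\mathcal C\subset\mathcal X$, with probability tending to one, $\tilde u\ge2/L$ on $\mathcal C$. Then $\chi_g=1$ whenever $X_g\in\mathcal C^m$.*

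(c) *Let $\Psi$ be a nonrandom function on $\mathcal U$ that is bounded and Lipschitz with constants $L^C$. Let $\theta$ be bounded and supported in $[-1,1]$. For $i\ne j$,*
$$
\frac1N\sum_g\chi_g\Psi(\tilde u_g)e(X_{gj})\prec\delta,\qquad \frac1{Nh}\sum_g\theta(t_{gi})\chi_g\Psi(\tilde u_g)e(X_{gj})\prec\delta+\Big(\frac{\delta}{Nh}\Big)^{1/2}.
$$
*These bounds hold simultaneously for any $L^C$ such functions $\Psi$.*

*Proof.* Condition on all intensities. On a retained cell $B_a$, let $\xi_a$ be $\tilde u$ minus its conditional mean. The averages $\bar D_{a'a''}$ that are used are independent, with variances at most $L^C/(N\delta^2)$. Their coefficients in $\sum_ap_a\xi_a$ are
$$
\frac{p_{a'}1\{|a'-a''|\le k\}}{2k+1}-\frac1{2(2k+1)^2}\sum_{a:\,|a-a'|,\,|a-a''|\le k}p_a .
$$
By Cauchy–Schwarz, each of the two parts has sum of squares at most $\sum p_a^2/(2k+1)$. Since $kN\delta^2\asymp1/\delta$,
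$$
\operatorname{var}\Big(\sum_ap_a\xi_a\Bigm|X\Big)\le L^C\delta\sum_ap_a^2. \tag{7}
$$
Each $\xi_a$ is a linear combination of independent centered $\chi^2_1$ variables. Its $L_p$ norm is therefore at most $C_p$ times its $L_2$ norm. A union bound over at most $N$ cells gives $\max_a|\xi_a|\prec\delta^{1/2}$.

For a cell in $\mathcal R$, we have $u\ge1/(4L)$ throughout its window. There $\tau'$ is bounded and Lipschitz with constants $L^C$, and $E(\bar D_{a'a''}\mid X)=D(a'\delta,a''\delta)+O(L^C\delta)$. Apply (4) with $\pi$ uniform on the $2k+1$ grid points of the window. Symmetry of $\pi$ gives
$$
\sup_{\mathcal R}|E(\tilde u\mid X)-u|\le L^C\{\delta+(k\delta)^4\}\le L^C\delta. \tag{8}
$$
For the other retained cells, use $\{\tau(y)-\tau(z)\}^2\le|u(y)-u(z)|$ to get $E(\tilde u\mid X)=u(a\delta)+O(L^2k\delta)$. Hence $\tilde u<1/L$ on all of them with probability tending to one. This proves (a).

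The density of $(X_{g1},X_{g2})$ is bounded below near $\{(y,y):y\in\mathcal C\}$, and the $f_j$ are bounded above near $\mathcal C$. Since $n\delta^2\asymp N^{1/9}/L$, Chernoff's inequality shows that all cells meeting $\mathcal C$ are retained with probability tending to one. As $u$ is bounded below near $\mathcal C$, part (b) follows from (a). Chernoff's inequality also shows that, with probability tending to one, every retained cell belongs to
$$
\mathcal B=\{a:\max_jP(X_{gj}\in B_a)\le2L\delta\}.
$$

For (c), note that $\chi_g$ is an $L^C$-Lipschitz function of $\tilde u_g$. Replace $\tilde u_g$ by $u(X_g)$ in $\chi_g\Psi(\tilde u_g)$, keeping the factor $1_g$. This changes each summand by at most $L^C\sup_{\mathcal R}e^2\prec\delta$. The coefficients now depend only on the intensities. By (8), the conditional mean of either average is $\prec\delta$.

For the second average, let $M_a$ count the genes $g>n$ with $|t_{gi}|\le1$ and $X_{gj}\in B_a$. This count is binomial, with mean at most $ANh\,P(X_{gj}\in B_a)$. Therefore
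$$
E\sum_{a\in\mathcal B}M_a^2\le ANh+2L\delta(ANh)^2 .
$$
By (7), the conditional variance of the average is $\prec\delta\{(Nh)^{-1}+\delta\}$. For the first average, drop the restriction on $t_{gi}$ and take $A=h=1$. Chebyshev's inequality and a union bound finish the proof. ∎

Let $G_N'$ be the empirical distribution of $\{\alpha_g:g>n\}$, and let $\phi_N$ be its characteristic function. The total variation distance between $G_N'$ and $G_N$ is at most $1/L$.

**Lemma 3.** *We have $|\hat\kappa-\kappa|\prec\delta$ and $\max_t|\hat\phi(t)-\phi_N(t)|\prec\delta$, where $t$ ranges over $L^{-1}\mathbb Z\cap[-2mL,2mL]$.*

*Proof.* Suppose $\rho$ is unknown, and put $H=H_0+\kappa H_1$. Then
$$
(\hat\kappa-\kappa)\frac1N\sum_g\chi_gH_1(\tilde u_g)=\frac1N\sum_g\chi_g\{Q_g-H(u(X_g))\}+\frac1N\sum_g\chi_g\{H(u(X_g))-H(\tilde u_g)\}.
$$
Given the pilot sample, the first average on the right has independent centered terms, and it is $\prec N^{-1/2}$. The second is $\prec\delta$, by Taylor's formula and Lemma 2(a),(c).

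We have $H_1\ge0$. By Condition 4, $H_1(u(X_g))$ is bounded below on a compact subset of $\mathcal X^m$ of positive probability. By Lemma 2(a),(b), the average on the left is thus bounded away from zero in probability. This proves the first claim.

Next, $\hat\phi(t)-\phi_N(t)$ is a ratio whose denominator is at least $e^{-CL^4}$ with probability tending to one, and whose numerator is
$$
\frac1N\sum_g\chi_g\{e^{\mathrm itY_{g1}}-\phi_N(t)e^{-t^2v(X_{g1})/2}\}+\frac{\phi_N(t)}N\sum_g\chi_g\{e^{-t^2v(X_{g1})/2}-e^{-t^2\tilde v(X_{g1})/2}\}.
$$
Given the pilot sample, the first sum has independent bounded terms. Their means add to zero, because the $X_g$ are identically distributed. The first average is therefore $\prec N^{-1/2}$. The second is $\prec\delta$, by the first claim, Taylor's formula and Lemma 2. There are only $L^C$ values of $t$, so both bounds hold simultaneously. ∎

Evaluate $c_i$, $w_i$ and $w_i^*:=c_i^T\Gamma c_i$ at the true $(\rho,\phi_N)$, and define
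$$
\bar w_N=\sum_i\int w_i(v_N(z))\,d\nu_i,\qquad \bar w_N^*=\sum_i\int w_i^*(v_N(z))\,d\nu_i,\qquad V_N=\bar w_N^*/\bar w_N^2 .
$$

**Lemma 4.** *The integrands above are uniformly bounded, and $\bar w_N$ and $\bar w_N^*$ are bounded away from zero. The numbers $V_N$ satisfy (i) and (ii) of Theorem 1.*

*Proof.* Let $(S,F)$ denote the score and information for $G=\infty$ in version R, and for $G=G_N'$ in version E. We have $w_i=\operatorname{cov}(c_i^TT,S)$ and $w_i=w_i^*+|c_i|^2/L$. Hence
$$
w_i^2\le w_i^*F,\qquad w_i^*\le w_i\le F\le F_{i,0}. \tag{9}
$$
On the support of $\nu_i$, the last bound is a constant. Also,
$$
w_i=\max_c\{2c^T\dot\mu_i-c^T\Gamma c-|c|^2/L\}. \tag{10}
$$

Fix $z$, so that $v_N(z)\to s=v(z)$. In version R, the score $S_{i,\infty}$ is an affine function of $T$. Inserting its coefficients in (10) gives $\liminf w_i\ge F_{i,\infty}(s)$.

In version E, insert the coefficients of a fixed trigonometric polynomial $p$ with dyadic rational frequencies. The penalty tends to zero. If $G_N\to G$, the rest of (10) tends to
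$$
2\operatorname{cov}(p,S_{i,G})-\operatorname{var}(p)=F_{i,G}(s)-\operatorname{var}(p-S_{i,G}).
$$
These polynomials are dense in $L_2$ of any probability measure. Indeed, a function orthogonal to all of them defines a signed measure whose Fourier transform vanishes on a dense set. Thus $\liminf w_i\ge F_{i,G}(s)$.

For arbitrary effects, use only frequencies orthogonal to $\mathbf 1$. The same argument, applied to the law of the contrasts, gives $\liminf w_i\ge F_{i,\infty}(s)$.

By Fatou's lemma, $\liminf\bar w_N\ge\mathcal I_\infty$ in both versions. By (9), $\bar w_N^2/C\le\bar w_N^*\le\bar w_N$. This gives the lower bounds and $\limsup V_N\le1/\mathcal I_\infty$.

Finally, (9) and Lemma 1 show that $w_i$ and $w_i^*$ both tend to $F_{i,\infty}(s)$ in version R. In version E they both tend to $F_{i,G}(s)$ when $G_N\to G$. Dominated convergence completes the proof. ∎

**Proof of Theorem 1.** We work on the event in Lemma 2(a). Put $s_g=v(X_g)$ and $\tilde s_g=(1+\kappa)\tilde u_g$. In both versions, $E(|T(Y_g)|^4\mid X_g)\le L^C$ when $1_g=1$.

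*Step 1: replacing $\hat\kappa$ and $\hat\phi$.* Regard $\mu$, $\dot\mu_i$ and $\Gamma$ as functions of $(\mathbf u,\kappa,\phi)$, with $\mathbf u\in\mathcal U$ and $(\kappa,\phi)$ within $N^{-1/3}$ of the true values. These functions and their first two derivatives are bounded by $L^C$.

At the true $(\kappa,\phi_N)$, the matrix $\Gamma$ is positive semidefinite for every $\mathbf u$. Hence $\Gamma+L^{-1}\mathrm{Id}$ has smallest eigenvalue at least $1/(2L)$ throughout this region. It follows that $c_i$ and $w_i$ are bounded and Lipschitz with constants $L^C$.

By Lemma 3, replacing $(\hat\kappa,\hat\phi)$ by $(\kappa,\phi_N)$ changes $W_{gi}$, $W_{gi}Z_{gi}$ and $\chi_g\hat\psi_{gi}$ by at most $\varepsilon_N1_g(1+|T(Y_g)|)$, where $\varepsilon_N\prec\delta$. Kernel averages of these changes are $\prec\delta$. We make this replacement from now on.

*Step 2: the weights.* Let $\theta$ be uniformly bounded and supported in $[-1,1]$; it may depend on $N$. Condition on the pilot sample. Uniformly in $|t|\le1$,
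$$
f_i(x+ht)\,E\{\chi_gw_i(\tilde s_g)\mid X_{gi}=x+ht\}=\int w_i(v(z))\,d\nu_i+o_P(1). \tag{11}
$$
To see this, make three replacements:

- Replace $\tilde s_g$ by $s_g$ and its $i$th coordinate by $v(x)$. The error is at most $L^C(\sup_{\mathcal R}|e|+h)$, and the new integrand is bounded by Lemma 4.
- Replace the slice density by that of $\nu_i$, using $L_1$ convergence.
- Replace $\chi_g$ by one, using Lemma 2(b) for increasing compact sets.

The same argument proves (11) with $\chi_g^2c_i(\tilde s_g)^T\Gamma(s_g)c_i(\tilde s_g)$ on the left and $w_i^*$ on the right.

The following average has conditional variance at most $L^C/(Nh)$, so (11) gives
$$
\frac1{Nh}\sum_{g,i}\theta(t_{gi})W_{gi}=\bar w_N\int\theta+o_P(1). \tag{12}
$$

*Step 3: the responses.* Fix $\theta$. By Taylor's formula,
$$
\begin{aligned}
W_{gi}\{Z_{gi}-v(X_{gi})\}={}&\chi_gc_i(\tilde s_g)^T\{T(Y_g)-\mu(s_g)\}\\
&-(1+\kappa)\chi_g\sum_{j\ne i}c_i(\tilde s_g)^T\dot\mu_j(\tilde s_g)\,e(X_{gj})+O\big(L^C\sup_{\mathcal R}e^2\big).
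\end{aligned}
$$
The term with $j=i$ has cancelled exactly. By Lemma 2, the kernel average of the second line is $\prec\delta+\{\delta/(Nh)\}^{1/2}$.

For the first line, let
$$
U_g=\chi_g\sum_i\theta(t_{gi})c_i(\tilde s_g)^T\{T(Y_g)-\mu(s_g)\}.
$$
Given the pilot sample, these variables are independent. Averaging over $g>n$ is the same as drawing the effect from $G_N'$. Hence $\sum_gEU_g=0$, and the second moments of $T-\mu$ average to $\Gamma$.

We also have $|EU_g|\le L^Ch$ and $EU_g^4\le L^Ch$. Two given coordinates of $X_g$ both lie within $h$ of $x$ with probability $O(h^2)$, so cross terms are negligible. The second form of (11) gives
$$
\frac1{Nh}\sum_g\operatorname{var}(U_g)=\bar w_N^*\int\theta^2+o_P(1).
$$
Lyapunov's condition holds because $L^C/(Nh)\to0$. Thus $\sum_gU_g/(Nh\bar w_N^*\int\theta^2)^{1/2}$ is asymptotically standard normal, conditionally and hence unconditionally.

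*Step 4: the local linear fit.* By (12), the normalized design matrix for the regressors $(1,t_{gi})$ is $\bar w_N\operatorname{diag}(1,c_K)+o_P(1)$. Let $v_2(y)=v(y)-v(x)-v'(x)(y-x)$. For $l=0,1$, apply (12) to $\theta(t)=t^lK(t)v_2(x+ht)/h^2$, and apply Step 3 to $\theta(t)=t^lK(t)$.

Since $\delta=N^{-4/9}$ and $h^2+(Nh)^{-1/2}\ge N^{-2/5}$, we obtain
$$
\hat\sigma^2(x)=\int K(t)v(x+ht)\,dt+\frac{\sum_gU_g}{Nh\,\bar w_N}+o_P\{h^2+(Nh)^{-1/2}\},
$$
where $U_g$ uses $\theta=K$. Absorb the $o_P\{(Nh)^{-1/2}\}$ part of the remainder into $\Xi_N$. For fixed $v$, the integral equals $v(x)+b(x)+o(h^2)$. Lemma 4 gives (i) and (ii).

Finally, replace $\hat\psi_{gi}$ in $\hat V_N$ by $c_i(\tilde s_g)^T\{T(Y_g)-\mu(s_g)\}$. This changes $N^{-1}\sum K_h\chi_g^2\hat\psi_{gi}^2$ by $\prec\delta^{1/2}$. The resulting average has conditional mean $\bar w_N^*+o_P(1)$ and conditional variance at most $L^C/(Nh)$. Together with (12), this proves $\hat V_N-V_N\to0$ in probability. ∎

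**Lemma 5.** *Let $h=h_0N^{-1/5}$, and let $\beta_0,\beta_1$ be smooth and compactly supported. Put*
$$
v_N^l(y)=v(y)+(Nh)^{-1/2}\beta_l\{(y-x)/h\},\qquad \lambda^2=\mathcal I_G\int(\beta_1-\beta_0)^2 .
$$
*Suppose tests between $v_N^0$ and $v_N^1$ have both error probabilities asymptotically at most $\gamma$, for all effects allowed in a $G$-sequence. Then $\gamma\ge\Phi(-\lambda/2)$.*

*Proof.* It suffices to treat probability distributions $G$. For $G=\infty$, apply that case to $N(0,B)$ and let $B\to\infty$.

Draw the effects independently from $G$. With probability tending to one, $G_N$ lies in some shrinking weak neighborhood of $G$. Applying the hypothesis to nearly worst effects in that neighborhood shows that both errors are asymptotically at most $\gamma$ in this i.i.d. model.

Let $1+\Delta_g$ be the likelihood ratio for one gene, and put $\eta=(Nh)^{-1/2}$. Under the null, this ratio is the conditional expectation of the Gaussian likelihood ratio with $\alpha_g$ observed. The latter depends only on $\epsilon_g$ and the variance ratios, which are $1+O(\eta)$. Jensen's inequality and the mean value theorem give
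$$
E(\Delta_g^4\mid X_g)\le C\eta^4\,1\{\min_i|X_{gi}-x|\le Ch\}.
$$
Thus $NE\Delta_g^4\to0$. Genes with two intensities in the window contribute $O(h)$ to $NE\Delta_g^2$.

If $X_{gi}=x+ht$ and the other intensities are fixed and different from $x$, then $\Delta_g/\eta\to(\beta_1-\beta_0)(t)S_{i,G}$ pointwise. By $(*)$, convergence of the slice densities and dominated convergence, $NE\Delta_g^2\to\lambda^2$.

Since $E\Delta_g=0$, summing over all $N$ genes gives
$$
\sum\log(1+\Delta_g)=\sum\Delta_g-\tfrac12\sum\Delta_g^2+o_P(1)\xrightarrow{D}N(-\lambda^2/2,\lambda^2).
$$
The sum of the two errors is at least $E\min\{1,\prod(1+\Delta_g)\}$, which tends to $2\Phi(-\lambda/2)$. ∎

**Proof of Theorem 2.** (i) Take $\beta_0=0$ and $\beta_1=\beta$ with $\int K\beta>0$. Both $v_N^0$ and $v_N^1$ are local sequences. Compare $\check v$ with the midpoint of its two centers. Both errors tend to $\Phi\{-\int K\beta/(2\sqrt{d_KV})\}$, so Lemma 5 gives
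$$
\Big(\int K\beta\Big)^2\le d_KV\,\mathcal I_G\int\beta^2 .
$$
Let $\beta\to K$ in $L_2$.

(ii) For the stated kernel, $c_K=1/5$ and $d_K=3/5$. On $\mathcal T_M$ the absolute bias is at most $r_N/5$, and $z\{d_K/(Nh_*\mathcal I_G)\}^{1/2}=4r_N/5$. Theorem 1 therefore gives (5) with $c=1$.

Now suppose (5) holds with $c<1$, and choose $c'\in(\max\{c,0\},1)$. Smooth the corners of $(1-t^2)_+$ from above and multiply by $c'$. This gives a smooth, compactly supported $\beta$ with
$$
\beta(0)=c',\qquad 0\le\beta\le c',\qquad c'-\beta(t)\le c't^2,\qquad \int\beta^2<16/15 .
$$
Put $M_0=\|v''\|_\infty$ and $t_0^2=M/(M-M_0)$. Choose a smooth, compactly supported $\zeta$ with values in $[0,1]$ and equal to one on $[-t_0,t_0]$. With $t=(y-x)/h_*$, define
$$
v_N^\pm(y)=v(y)+\tfrac12h_*^2\{-v''(x)t^2\zeta(t)\pm M\beta(t)\}.
$$
Divide the Taylor remainder of $v_N^\pm$ at $x$ by $(y-x)^2/2$. Its absolute value is at most $c'M+o(1)$ for $|t|\le t_0$, and at most $M_0+c'(M-M_0)+o(1)$ for $|t|>t_0$. Hence $v_N^\pm\in\mathcal T_M$ for large $N$.

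Since $v_N^\pm(x)=v(x)\pm c'r_N$, comparing $\check v$ with $v(x)$ gives a test with both errors asymptotically at most $\gamma$. But here
$$
\lambda^2=\mathcal I_GNh_*^5M^2\int\beta^2<4z^2,
$$
which contradicts Lemma 5. ∎

**Proof of Theorem 3.** Suppose two parameter values give the same conditional law of the contrasts, and draw $\alpha_g\sim N(0,B)$. Given the intensities and contrasts, $Y_{g1}$ is normal under either value. Its conditional mean does not depend on $B$, and its conditional variance is $B$ plus a term that does not depend on $B$.

By dominated convergence, the total variation distance for one gene tends to zero as $B\to\infty$. Choose $B=B_N$ to make it at most $N^{-2}$. The two laws of the full sample then merge. Consistency for all sequences of effects implies consistency under these mixtures, so it is impossible if the two variances at $x$ differ.

If Condition 4 fails, take any admissible $\rho^\dagger\ne\rho$ and $v^\dagger=(1-\rho)v/(1-\rho^\dagger)$. The contrasts have the same law under both pairs.

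For the second claim, let $I=2$, $J=1$ and $\rho=0$. Let $X_{g1}$ and $X_{g2}$ be independent and uniform on $(0,1)$ and $(2,3)$, respectively. Compare $v=1$ with a smooth $v^\dagger$ equal to $3/2$ on the first interval and $1/2$ on the second. In both cases $Y_{g1}-Y_{g2}\sim N(0,2)$. ∎

**Proof of Theorem 4.** Let $S$ be the REML score for $s_1$ based on the first array alone. Differentiating the conditional mean of $Z^F$ gives
$$
E[\{Z^F-E(Z^F\mid X)\}S\mid X_1=x]=1-\rho\sigma_1/\sigma(x).
$$
Using more arrays can only increase the information. By symmetry and Cauchy–Schwarz,
$$
\mathcal I_\infty\ge IJf(x)E(S^2\mid X_1=x)\ge1/V_F .
$$
Equality in the last step would make the quadratic parts of $Z^F$ and $S$ proportional. By continuity, this would also hold at $X=(x,\dots,x)$.

At that point, the quadratic part $\frac12Y^TP\dot\Sigma_1PY$ of $S$ is a positive multiple of $(Y_1-\bar Y)^2$. The form $Z^F$ is indefinite: it is positive at $(1,0,\dots,0)$ and negative at $(0,1,-1,0,\dots,0)$. Hence the inequality is strict.

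For the last claim, take $\rho=0$. Keep $v$ fixed on a neighborhood of $x$, and let it grow on a separate interval of positive probability. Then $\sigma_2\to\infty$, so $V_F\to\infty$ by (2). By (6), $\mathcal I_\infty$ stays bounded away from zero, because a companion replicate falls in the fixed neighborhood with positive probability. ∎
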